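\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\xd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ddt}{\frac{\xd}{\xd t}}
\DeclareMathOperator{\dist}{dist}

\title[Finite-dimensional reduction of CH equations]
{Finite-dimensional reduction of local and nonlocal Cahn-Hilliard equations:\\
arbitrary smooth domains\\ and no spectral gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every smooth bounded domain of dimension two or three,
the Cahn-Hilliard equation with Neumann boundary conditions reduces to
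finitely many ordinary differential equations with Lipschitz right-hand side.
The reduction is exact on the global attractor. Away from it, the two systems
track each other's solutions at any prescribed exponential rate.
No condition is imposed on the spectrum of the domain. The result covers the
quartic potential, and the logarithmic one if the equation is viscous or planar.
If the local equation has finitely many equilibria, we also show that the
nonlocal viscous equations with kernels close to a Dirac delta reduce to
the same Fourier modes, with constants independent of the kernel, and that
their reduced vector fields converge to the local one.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper describes, on the whole time axis, the dynamics of the systems
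\begin{align}
 \label{eq1}
 \partial_t u-\Delta\mu=0 \qquad&\text{in }(0,\infty)\times\Omega\,,\\
 \label{eq2}
 \mu=\tau\partial_t u+B_\ep u+\Psi'(u)-g
 \qquad&\text{in }(0,\infty)\times\Omega\,,\\
 \label{eq3}
 \partial_{\bf n}\mu=0 \qquad&\text{on }(0,\infty)\times\partial\Omega\,.
\end{align}
Here $\Omega\subset\R^d$, $d=2,3$, is a smooth bounded domain,
$\Psi$ is a double-well potential, $\tau\geq0$ is a viscosity, and $g$ is a
time-independent source, possibly zero. For $\ep>0$,
\[
 B_\ep u(x)=\int_\Omega\frac{\rho_\ep(|x-y|)}{|x-y|^2}\,(u(x)-u(y))\,\xd y\,,
\]
where the mollifiers $\rho_\ep$ concentrate at the origin as $\ep\searrow0$.
For $\ep=0$ we set $B_0=-\Delta$, with the condition $\partial_{\bf n}u=0$.

The local model is due to Cahn and Hilliard \cite{CH}, and the nonlocal one
originates in the work of Giacomin and Lebowitz \cite{GL} on lattice gases.
Davoli, Scarpa and Trussardi \cite{DST} proved that nonlocal viscous solutions
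converge to local ones under Neumann boundary conditions. Later contributions
treat the case without viscosity \cite{DST2}, rates of convergence \cite{AH},
and nonlocal boundary conditions \cite{BF}.
These results concern bounded time intervals.\\

For large times, the basic question is whether the evolution is governed by
finitely many ordinary differential equations. The attractors are known
to have finite dimension, see \cite{NST,MZ} for the local problem and
\cite{GG} for the nonlocal one. By itself, this only gives a H\"older
parametrization of the attractor \cite{FO}, and hence a reduced vector field
too rough to have unique solutions. The obstruction is real: Eden, Kalantarov
and Zelik \cite{EKZ} constructed abstract parabolic equations whose
finite-dimensional attractors lie on no finite-dimensional Lipschitz manifold.

The classical way to a Lipschitz reduction is an inertial manifold \cite{FST}.
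Its construction requires large gaps $\lambda_{N+1}-\lambda_N$ between the
eigenvalues of the Laplacian, which Weyl's law does not provide for $d\geq2$.
For the Cahn-Hilliard equation, inertial manifolds were obtained in one
dimension and in special planar geometries by Nicolaenko, Scheurer and Temam
\cite{NST}. Kostianko and Zelik \cite{KZ} treated the three-dimensional torus,
using the arithmetic spatial averaging principle of Mallet-Paret and Sell
\cite{MS}. Romanov \cite{Rom} gave criteria for the weaker property that the
flow on the attractor embeds in a Lipschitz ordinary differential equation.
We refer to \cite{Zel} for a survey. In a general domain, to our knowledge,
it was not even known whether finitely many Fourier coefficients
distinguish the points of the attractor.\\

Let us explain the three main difficulties and how they are overcome.

The first is the absence of large gaps. The operator linearized along a
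trajectory has small gaps at each instant, but they move and close.
We therefore let the threshold between slow and fast modes depend on time.
It moves monotonically and faster than the eigenvalues, so that it crosses
each of them at most once. Its total displacement is controlled by the
\emph{length} of the trajectory, whatever the duration, and lengths are
uniformly bounded thanks to the \L ojasiewicz-Simon inequality.

The second is that the number of slow modes now changes along trajectories,
so the usual constructions of an invariant graph are not available.
Instead, we select a Lipschitz graph which approximates the set of all states
reached at time $t$ with an error exponentially small in $t$. A duality
argument and Brouwer's theorem then give exponential tracking in both
directions.

The third is that the nonlocal viscous flow has no uniform smoothing effect,
and we have no \L ojasiewicz-Simon inequality uniform in $\ep$.
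We arrange the estimates so that a trajectory only needs to be
\emph{close in $L^2$} to a curve of bounded length. If the local equilibria
are finite in number, this property passes to the nonlocal flow by compactness.

Several ingredients are classical. Quadratic forms of the type we use come
from logarithmic convexity \cite{AN} and from cone conditions \cite{MS,Zel}.
Convex weights which avoid a spectrum appear in Carleman estimates, see
\cite{KT}. Nested nets are used to build exponential attractors in \cite{EFNT}.
The \L ojasiewicz-Simon inequality \cite{Sim,Chill} was applied to the
convergence of single Cahn-Hilliard trajectories in \cite{RH,AW}.\\

Our first main result is the Lipschitz reduction of the local equation
in an arbitrary smooth domain. We do not claim that the whole graph is
invariant, so it need not be an inertial manifold. We do obtain the
dynamical conclusions which such a manifold would give: the reduced system
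has the same entire trajectories in its region of validity, and the same
forward trajectories up to an error $Ce^{-\kappa t}$, with $\kappa$ arbitrary.

Our second main result is that, when the local equilibria are finite in number,
the nonlocal viscous equations of \cite{DST} have such a reduction uniformly
for small $\ep$. The singular nonlocal-to-local limit is thus described, for
all times, by a convergent family of equi-Lipschitz vector fields on one
Euclidean space.\\

Section~\ref{s:set} contains the assumptions and preliminaries, and
Section~\ref{s:main} the two theorems. The reduction is constructed in
Section~\ref{s:p1}. Section~\ref{s:p2} deals with the nonlocal-to-local limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mathematical setting}\label{s:set}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Assumptions}
We fix $\Omega$ as above, $g\in L^\infty(\Omega)$, $\tau\geq0$, and the mean
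value $m$ of the solutions. We assume one of the following:
\begin{itemize}
\item[(A)] $\Psi(r)=\frac14(r^2-1)^2$ and $m\in\R$;
\item[(B)] $\Psi(r)=\frac\vartheta2[(1+r)\ln(1+r)+(1-r)\ln(1-r)]
 -\frac{\vartheta_0}2r^2$ with $0<\vartheta<\vartheta_0$, $|m|<1$,
 and either $\tau>0$ or $d=2$.
\end{itemize}
Thus $\Psi$ is analytic, with $\Psi''$ bounded below, on $D:=\R$ or
$D:=(-1,1)$, respectively. Whenever $\ep>0$ we assume $\tau>0$.
As in \cite{DST}, the functions $\rho_\ep\geq0$ satisfy
\[
 \int_0^\infty\rho_\ep(r)r^{d-1}\,\xd r=\frac2{C_d}\,,\qquad
 \lim_{\ep\searrow0}\int_\delta^\infty\rho_\ep(r)r^{d-1}\,\xd r=0
 \quad\forall\,\delta>0\,,
\]
where $C_d:=\int_{S^{d-1}}\omega_1^2\,\xd\omega$.

\subsection{Variational setting and preliminaries}
Let $H:=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$,
let $V:=H^1(\Omega)$, and let
$W:=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}$. The mean of $v$ is $v_\Omega$.
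Let $(e_j)_{j\geq0}$ be an orthonormal basis of Neumann eigenfunctions, with
eigenvalues $0=\lambda_0<\lambda_1\leq\dots$. We set
$H_N:=\operatorname{span}\{e_1,\dots,e_N\}$, and denote by $P$ and $Q$ the
orthogonal projections onto $H_N$ and onto the modes $j>N$.
Generic constants $c,C>0$ never depend on $N$, on $\ep$, on time, or on the
solution.

On functions with zero mean we define
\[
 \mathcal N:=(-\Delta)^{-1},\quad \cG:=\mathcal N+\tau,\quad
 \langle v,w\rangle:=(\cG v,w),\quad |v|^2:=\langle v,v\rangle,\quad
 \|v\|_*^2:=(\mathcal Nv,v)\,.
\]
Note that $|v|\leq C\|v\|$ and $\|\cG v\|\leq C|v|$, and that $|\cdot|$ is
equivalent to $\|\cdot\|$ if $\tau>0$. The operator $B_\ep$ is the
self-adjoint operator of the form
\[
 a_\ep(v,w):=\frac12\int_\Omega\int_\Omega
 \frac{\rho_\ep(|x-y|)}{|x-y|^2}(v(x)-v(y))(w(x)-w(y))\,\xd x\,\xd y\,,
\]
and $a_0(v,w):=(\nabla v,\nabla w)$. The energy is
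\[
 \cE_\ep(v):=\frac12a_\ep(v,v)+\int_\Omega(\Psi(v)-gv)\,\xd x\,.
\]

Every datum with mean $m$ and finite energy generates a unique solution of
\eqref{eq1}--\eqref{eq3}, see \cite[Section~3]{DST}. The word
\emph{solution} always refers to these. They satisfy
\begin{equation}\label{flow}
 \cG\partial_tu+B_\ep u+\Psi'(u)-g=\mu_\Omega\,,
\end{equation}
which is the gradient flow of the semiconvex functional $\cE_\ep$ in the norm
$|\cdot|$. Hence, by \cite[Chapter~III]{Bre},
\begin{equation}\label{energy}
 \ddt\cE_\ep(u)=-|\partial_tu|^2 .
\end{equation}
The difference $w$ of two solutions obeys
\begin{equation}\label{diff}
 |w(t)|^2+\int_s^t\|w\|^2\leq Ce^{C(t-s)}|w(s)|^2\,,\qquad s\leq t\,.
\end{equation}
This follows on testing by $w$, since $C\|w\|^2\leq\frac12a_\ep(w,w)+C'|w|^2$.
By difference quotients, \eqref{diff} also holds for $w=\partial_tu$.
Statements on time derivatives are understood for almost every time.
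Moreover, $|\partial_tu|$ is bounded on $(0,1)$ by a constant times the norm
of any subgradient of $\cE_\ep$ at $u(0)$, see again \cite{Bre}.

We need two facts about the limit $\ep\searrow0$. The first is due to Ponce
\cite{Pon1,Pon2}.

\begin{lemma}\label{l:ponce}
Let $\ep_j\searrow0$, and let $\|v_j\|$ and $a_{\ep_j}(v_j,v_j)$ be bounded.
Then a subsequence converges in $H$ to some $v\in V$, and along it
$\|\nabla v\|^2\leq\liminf_j a_{\ep_j}(v_j,v_j)$.
\end{lemma}

The second is a qualitative version of a result in \cite{AH}. We include a
proof for the present kernels.

\begin{lemma}\label{l:cons}
If $z\in C^2(\overline\Omega)$ and $\partial_{\bf n}z=0$, then
$\|B_\ep z\|_{L^\infty}\leq C\|z\|_{C^2}$ and $B_\ep z\to-\Delta z$ in $H$.
\end{lemma}
\begin{proof}
In polar coordinates, $B_\ep z=\int_0^\infty\rho_\ep(r)r^{d-1}T_rz\,\xd r$, where
\[
 T_rz(x):=\frac1{r^2}\int_{S}(z(x)-z(x+r\omega))\,\xd\omega\,,\qquad
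 S:=\{\omega\in S^{d-1}:x+r\omega\in\Omega\}\,.
\]
For $x\in\Omega$ we have $T_rz(x)\to-\frac{C_d}2\Delta z(x)$ as $r\to0$.
So it suffices to show $|T_rz|\leq C\|z\|_{C^2}$. By Taylor's formula, we need
$\nabla z(x)\cdot\int_S\omega\,\xd\omega=O(r)$ when
$s:=\dist(x,\partial\Omega)\leq r$ and $r$ is small.
Let $\nu$ be the inner normal at the nearest boundary point. Then
$\nabla z(x)\cdot\nu=O(r)$. The set $S$ differs from the cap
$\{\omega\cdot\nu>-s/r\}$ only inside the band
$\{|\omega\cdot\nu+s/r|\leq Cr\}$. The component of $\omega$ orthogonal to
$\nu$ has integral zero on the cap, and its modulus has integral $O(r)$ on
the band.
\end{proof}

Define $D_\ep:H\to H_N$ by
$D_\ep v:=\sum_{j=1}^N(v,B_\ep e_j-\lambda_je_j)e_j$, so that $D_0=0$.
For fixed $N$, the two lemmas give
\begin{equation}\label{Dep}
 \lim_{\ep\searrow0}\|D_\ep\|=0\,,\qquad
 a_\ep(q,q)\geq\tfrac12\lambda_{N+1}\|q\|^2
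 \quad\text{for all $q\in QH$ and small $\ep$}\,.
\end{equation}
The low modes of any solution satisfy
\begin{equation}\label{low}
 \cG(Pu)'=\Delta Pu-P\Psi'(u)+Pg-D_\ep u\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A solution is \emph{entire} if it is defined for all $t\in\R$. Entire solutions
are uniformly bounded by Lemma~\ref{l:abs} below, and their values form the
global attractor $\mathcal A_\ep$. We start with the local equation.

\begin{theorem}\label{th:loc}
Let $\Omega\subset\R^d$, $d=2,3$, be any smooth bounded domain, assume
{\rm(A)} or {\rm(B)}, and let $\ep=0$. For every $\kappa>0$ there exist
$N\in\mathbb N$, $C>0$, a $1$-Lipschitz map $\Phi_0:H_N\to QH$, a globally
Lipschitz vector field $F_0:H_N\to H_N$, and a bounded open set
$\cU_0\subset H_N$ containing $Pu(t)$ for every solution $u$ and all $t\geq1$,
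with the following properties. Set $U_\ep(p):=m+p+\Phi_\ep(p)$ and consider
\begin{equation}\label{ode}
 p'=F_\ep(p)\,.
\end{equation}
\begin{itemize}
\item[(i)] For every solution $u$ of \eqref{eq1}--\eqref{eq3} there is a
solution $p$ of \eqref{ode}, with $p(1)\in\cU_\ep$, such that
\[
 \|u(t)-U_\ep(p(t))\|\leq Ce^{-\kappa t}\qquad\forall\,t\geq1\,.
\]
\item[(ii)] For every solution $p$ of \eqref{ode} with $p(0)\in\cU_\ep$ there
is a solution $u$ of \eqref{eq1}--\eqref{eq3} for which the same inequality
holds for all $t\geq0$.
\item[(iii)] The map $u\mapsto Pu$ is a bijection from the entire solutions of
\eqref{eq1}--\eqref{eq3} onto the entire solutions of \eqref{ode} contained in
$\cU_\ep$. Its inverse is $p\mapsto U_\ep(p)$.
\end{itemize}
\end{theorem}

In particular, $\|v_1-v_2\|\leq2\|P(v_1-v_2)\|$ on $\mathcal A_0$, and the flow
on $\mathcal A_0$ is Lipschitz both forward and backward in time.

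The second theorem concerns the nonlocal-to-local limit. No hyperbolicity
is required.

\begin{theorem}\label{th:nloc}
Assume {\rm(A)} or {\rm(B)}, with $\tau>0$, and suppose that the local equation
has finitely many equilibria with mean $m$. For every $\kappa>0$ there exist
$\ep_0>0$, $N$ and $C$ such that, for every $\ep\in[0,\ep_0]$, there are
$\Phi_\ep$, $F_\ep$, $\cU_\ep$ with all the properties in
Theorem~\ref{th:loc}, with these same $N$ and $C$. The fields $F_\ep$ are
equi-Lipschitz and, as $\ep\searrow0$,
\[
 \Phi_\ep\to\Phi_0\quad\text{uniformly on }H_N\,,\qquad
 F_\ep\to F_0\quad\text{locally uniformly on }H_N\,.
\]
\end{theorem}

In every domain, the finiteness assumption holds for a residual set of
$g\in C(\overline\Omega)$. Indeed, $v\mapsto-\Delta v+\Psi'(v)$, taken modulo
constants, is a smooth Fredholm map of index zero on the $D$-valued functions
$v\in W$ with mean $m$ and $\Delta v\in C(\overline\Omega)$. Its regular values
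are residual by the Sard-Smale theorem \cite{Sma}, and the set of equilibria is
compact by Lemma~\ref{l:abs} and elliptic regularity.

Two of the local models in \cite{DST} are not covered: the double-obstacle potential,
and the logarithmic potential with $d=3$ and $\tau=0$. Our proof needs a
uniform separation from the pure phases. This fails in the first case, and
to our knowledge is open in the second.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:loc}}\label{s:p1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since the same construction is used for Theorem~\ref{th:nloc}, we allow
$\ep\geq0$ in this section, except in Lemma~\ref{l:length}.

\subsection{Uniform estimates}
Given $K>0$ and a compact interval $I\subset D$, we call a solution
\emph{regular} if, on the whole of $[0,\infty)$,
\[
 u\in I\ \text{ a.e.~in }\Omega\,,\qquad |\partial_tu|\leq K\,,\qquad
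 a_\ep(u,u)\leq K\,,
\]
and, when $\tau=0$, also $\|\nabla u\|_{L^\infty}\leq K$.
The next lemma is of a standard type, cf.~\cite{MZ}.

\begin{lemma}\label{l:abs}
There exist $K$, $I$, and numbers $r_n>0$, all independent of $\ep$, with the
following property. If $u$ is any solution, $t\geq1$, $n\in\mathbb N$, and
$y\in H_n$ has $\|y\|\leq r_n$, then the solution with datum $u(t)+y$ is regular.
\end{lemma}
\begin{proof}
{\sc Step 1}: energy bounds.
Both potentials satisfy
$(\Psi'(r)-g)(r-m)\geq c(|\Psi'(r)|+|\Psi(r)|+r^4)-C$ on $D$.
Testing \eqref{flow} by $u-m$ gives
\begin{equation}\label{test}
 \langle\partial_tu,u-m\rangle+a_\ep(u,u)
 +c\big(\|\Psi'(u)\|_{L^1}+\|\Psi(u)\|_{L^1}+\|u\|^4\big)\leq C\,.
\end{equation}
So $\zeta:=|u-m|^2$ satisfies $\zeta'+c\zeta^2\leq C$, whence $\zeta\leq C$ for
$t\geq1/8$, whatever the datum. Integrating \eqref{test} on $(1/8,1/4)$ and
using \eqref{energy}, we get $\cE_\ep(u(1/4))\leq C$ and
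$\int_{1/4}^\infty|\partial_tu|^2\leq C$. By \eqref{diff},
$|\partial_tu|\leq C$ for $t\geq1/2$. Now \eqref{test} bounds $a_\ep(u,u)$ and
$\mu_\Omega=(\Psi'(u)-g)_\Omega$. Since $\|\nabla\mu\|\leq|\partial_tu|$, we
obtain $\|\mu\|_V\leq C$ for $t\geq1/2$.

{\sc Step 2}: the case $\tau>0$.
Here $\|\Delta\mu\|\leq C$, so $\|\mu+g\|_{L^\infty}\leq C$ for $t\geq1/2$.
Since $a_\ep(u,(u-r)_+)\geq0$ for $r\in\R$, we may compare $u$ with the
solutions of $\tau r'+\Psi'(r)=\pm C$. Letting their values at $t=1/2$ tend to
the endpoints of $D$, we find that $u$ takes values in a fixed compact subset
of $D$ for $t\geq1$.

{\sc Step 3}: the case $\tau=0$, hence $\ep=0$.
Write $\Psi'(r)=f(r)-c_0r$, with $f(r)=r^3$ or
$f(r)=\vartheta\operatorname{artanh}r$. Testing
$-\Delta u+f(u)=\mu+g+c_0u$ by odd powers of $f(u)$, suitably truncated, gives
$\|f(u)\|_{L^s}\leq\|\mu+g+c_0u\|_{L^s}$ for $s\geq2$. With $s=6$, we see that
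$u$ is bounded in $W^{2,6}(\Omega)\subset C^1(\overline\Omega)$. This settles
(A). In case (B) we have $d=2$, so $\|f(u)\|_{L^s}\leq C\sqrt s$ for all
$s\geq2$. Consequently
\[
 \int_\Omega(1-|u|)^{-2}\leq\int_\Omega e^{4|f(u)|/\vartheta}\leq C\,.
\]
Since $u$ is uniformly Lipschitz and $d=2$, this forces $1-|u|\geq c$.

{\sc Step 4}: perturbed data.
Choose $r_n$ so that $\|y\|_{C^2}$ is below a small constant independent of
$n$. Then $v:=u(t)+y$ takes values in a fixed compact subset of $D$.
By \eqref{flow}, the previous steps and Lemma~\ref{l:cons},
$B_\ep v+\Psi'(v)-g$ is bounded in $H$, and in $V$ if $\tau=0$.
These bounds hold at every $t\geq1$ by weak closure. Hence the solution with
datum $v$ has velocity bounded in $|\cdot|$ on $(0,1)$. We can then repeat
the end of Step~1 and Steps~2--3 on $(0,1)$, starting the comparison from
the bounds on $v$. For later times, Steps~1--3 apply directly.
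\end{proof}

We fix these $K$ and $I$. In the rest of the paper we only compare regular
solutions with each other and with solutions of \eqref{ode}. We therefore
redefine $\Psi$ outside a neighbourhood of $I$, so that it is smooth on $\R$
and $\Psi''$, $\Psi'''$ are bounded. Set $M:=\sup|\Psi''|$.

\subsection{Length of the trajectories}
A curve $u$ in $H$, defined on an interval, is called
\emph{$(\ell,\delta)$-rectifiable} if there is a locally absolutely continuous
curve $\tilde u$ in $H$ with
\[
 \sup_t\|u(t)-\tilde u(t)\|\leq\delta\,,\qquad
 \int\big(\|\tilde u'\|+\|\tilde u'\|^2\big)\,\xd t\leq\ell\,.
\]

\begin{lemma}\label{l:length}
Let $\ep=0$. There is $\ell$ such that every regular solution is
$(\ell,0)$-rectifiable on $[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\mathcal M(v)$ be the zero-mean part of $-\Delta v+\Psi'(v)-g$. Choose
$K'$ such that $|w|\leq K$ implies $\|\cG w\|\leq K'$, and set
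\[
 \mathcal K:=\{v\in W:\ v_\Omega=m,\ v\in I,\ \|\mathcal M(v)\|\leq K'\}\,.
\]
Let $v_*\in\mathcal K$ be an equilibrium. As $W\subset C(\overline\Omega)$,
the gradient $\mathcal M$ is analytic near $v_*$, from the functions in $W$
with mean $m$ to the functions in $H$ with mean zero. Its derivative is
symmetric and Fredholm of index zero. Under these conditions, the
\L ojasiewicz-Simon inequality \cite{Sim,Chill} states that
\[
 |\cE_0(v)-\cE_0(v_*)|^{1-\theta}\leq C\|\mathcal M(v)\|
\]
in a $W$-neighbourhood of $v_*$, for some $\theta\in(0,1/2]$.

By elliptic regularity, every sequence in $\mathcal K$ with
$\mathcal M(v_j)\to0$ has a subsequence converging in $W$ to an equilibrium.
So finitely many of these neighbourhoods cover all $v\in\mathcal K$ with
$\|\mathcal M(v)\|$ small. Since $\cE_0$ is bounded on $\mathcal K$, there are
a finite set $\Sigma\subset\R$ and $\theta\in(0,1/2]$ such that
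\begin{equation}\label{LS}
 \dist(\cE_0(v),\Sigma)^{1-\theta}\leq C\|\mathcal M(v)\|
 \qquad\forall\,v\in\mathcal K\,.
\end{equation}
Along a regular solution,
$\|\mathcal M(u)\|=\|\cG\partial_tu\|\leq C|\partial_tu|$. By \eqref{energy},
\[
 \int_0^\infty|\partial_tu|\,\xd t\leq
 C\int_{-C}^C\dist(e,\Sigma)^{\theta-1}\,\xd e\leq C\,.
\]
Finally, \eqref{diff} gives $\int_0^1\|\partial_tu\|^2\leq C$ and
\[
 \Big(\int_{j+1}^{j+2}\|\partial_tu\|^2\Big)^{1/2}
 \leq C\int_j^{j+1}|\partial_tu|\,.
\]
We conclude by summing over $j\geq0$.
\end{proof}

From now on we work under the following hypothesis.
\begin{itemize}
\item[(R)] There is $\ell$ such that, for every $\delta>0$ and all
sufficiently small $\ep$ under consideration, every regular solution is
$(\ell,\delta)$-rectifiable on $[0,\infty)$.
\end{itemize}
It has just been proved when only $\ep=0$ is considered. For $\ep>0$ it is
proved in Section~\ref{s:p2}.

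\subsection{A moving spectral threshold}
Let $\tilde b$ be a locally absolutely continuous curve in $H$, defined on
$[0,T)$ with $T\leq\infty$, such that
\begin{equation}\label{btilde}
 \|\tilde b(t)\|_{L^\infty}\leq M\,,\qquad
 \int_0^T\big(\|\tilde b'\|+\|\tilde b'\|^2\big)\,\xd t\leq L\,.
\end{equation}
Define a symmetric operator $A(t)$ on $(H_N,\langle\cdot,\cdot\rangle)$ by
\[
 \langle A(t)y,z\rangle:=(\nabla y,\nabla z)+(\tilde b(t)y,z)
 +\Lambda\langle y,z\rangle\,.
\]
Here $\Lambda\geq1$ is chosen, depending only on $M$, so that
\begin{equation}\label{coerc}
 |y|^2+\tfrac12\|\nabla y\|^2\leq\langle Ay,y\rangle\leq C\|\nabla y\|^2 .
\end{equation}
The next lemma replaces the spectral gap condition.

\begin{lemma}\label{l:key}
Given $\kappa,L>0$, there are $k_*,c,C>0$, independent of $N$, $T$ and
$\tilde b$, with the following property. For each choice of the sign $\pm$,
there is a locally absolutely continuous $k:[0,T)\to[\kappa+\Lambda,k_*]$
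such that, with $J:=k^{-1}-A^{-1}$, every $H_N$-valued solution of
\[
 \pm Y'+(A-k)Y=\cG^{-1}h
\]
satisfies
\begin{equation}\label{key}
 \pm\ddt\langle JY,Y\rangle+c\|\nabla Y\|^2\leq C\|h\|_*^2\,.
\end{equation}
\end{lemma}
\begin{proof}
{\sc Step 1}: choice of $k$.
Since $V\subset L^4(\Omega)$, we have
$|\langle A'y,y\rangle|\leq v\langle Ay,y\rangle$ with
$v(t):=C\|\tilde b'(t)\|$. By the min-max principle, the eigenvalues
$1\leq\alpha_1\leq\dots\leq\alpha_N$ of $A$ satisfy
$|(\ln\alpha_j)'|\leq v$. Let $L_1$ be a bound for $\int(2v+4v^2)$ in terms of
$L$, and set $k_*:=(\kappa+\Lambda)e^{L_1+1}$. By \eqref{coerc},
$\alpha_j\geq\frac12\lambda_j/(\tau+\lambda_j^{-1})$. So there is $j_0$,
independent of $N$, such that $\alpha_j\geq2k_*$ for $j>j_0$.
Put $\gamma:=1/(4j_0)$.

Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[-1,1]$ and to $0$
outside $[-2,2]$. Define $k$ by
\[
 \pm(\ln k)'=2v+4v^2+\gamma\sum_{j\leq\min\{j_0,N\}}\chi_j\,,\qquad
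 \chi_j:=\chi\Big(\frac{\ln k-\ln\alpha_j}{\gamma}\Big)\,,
\]
with $k(0)=\kappa+\Lambda$ for the upper sign and $k(0)=k_*$ for the lower one.
The function $s_j:=\pm(\ln k-\ln\alpha_j)$ satisfies
$s_j'\geq\gamma\chi_j\geq0$. Therefore
\[
 \int_0^T\gamma\chi_j\,\xd t\leq\int_{\{|s_j|\leq2\gamma\}}s_j'\,\xd t
 \leq4\gamma\,.
\]
The total variation of $\ln k$ is thus at most $L_1+1$, and $k$ stays in
$[\kappa+\Lambda,k_*]$.

{\sc Step 2}: the inequality.
We have $J'=-k'/k^2+A^{-1}A'A^{-1}$ and $J(A-k)=k^{-1}A^{-1}(A-k)^2$. Hence
\[
 \pm\ddt\langle JY,Y\rangle\leq-\langle\omega(A)Y,Y\rangle+2(JY,h)\,,\qquad
 \omega(\alpha):=\frac{|k'|}{k^2}-\frac v\alpha
 +\frac{2(\alpha-k)^2}{k\alpha}\,.
\]
For $\alpha\geq1$ it holds that
\[
 \frac v\alpha\leq\frac{2v}k+\frac{4v^2}k+\frac{(\alpha-k)^2}{k\alpha}\,.
\]
Indeed, the first term on the right suffices if $\alpha\geq k/2$, the second if
$v\geq k/4$, and the third in the remaining case. Consequently
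\[
 \omega(\alpha_i)\geq\frac\gamma k\sum_j\chi_j
 +\frac{(\alpha_i-k)^2}{k\alpha_i}\,.
\]
If $|\ln(\alpha_i/k)|\leq\gamma$, then $\alpha_i<2k$, so $i\leq j_0$,
$\chi_i=1$, and $\omega(\alpha_i)\geq\gamma\alpha_i/(2k^2)$. Otherwise
$|\alpha_i-k|\geq\gamma\alpha_i/2$, and
$\omega(\alpha_i)\geq\gamma^2\alpha_i/(4k)$. Thus $\omega(A)\geq cA$.
Finally, $-1\leq J\leq1$ and $J$ commutes with $A$, so
$\|\nabla JY\|\leq C\|\nabla Y\|$ by \eqref{coerc}. Young's inequality
gives \eqref{key}.
\end{proof}

The upper sign will produce the graph, and the lower sign the tracking.

\subsection{Construction of the graph}

\begin{lemma}\label{l:squeeze}
Assume {\rm(R)}, and let $\kappa_1,\eta>0$. For every sufficiently large $N$,
and then for $\ep$ sufficiently small, the difference $w$ of any two regular
solutions satisfies
\begin{equation}\label{squeeze}
 \|Qw(t)\|\leq\eta\big(\|Pw(t)\|+e^{-\kappa_1t}\big)\qquad\forall\,t\geq0\,.
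\end{equation}
\end{lemma}
\begin{proof}
Let $w=u_1-u_2$, $p:=Pw$, $q:=Qw$, and $\lambda:=\lambda_{N+1}$. Then
$\cG w'+B_\ep w+bw$ is constant in space, where
$b:=\int_0^1\Psi''(su_1+(1-s)u_2)\,\xd s$.
Define $\tilde b$ in the same way from the curves $\tilde u_1,\tilde u_2$ given
by (R). Then \eqref{btilde} holds with $L=C\ell$, and
$\|b-\tilde b\|\leq C\delta$. The low modes solve
\begin{equation}\label{peq}
 p'+(A-\Lambda)p=\cG^{-1}h\,,\qquad
 \|h\|_*\leq C(\delta+\|D_\ep\|)\|\nabla p\|+C\|q\|\,,
\end{equation}
where $h:=-P((b-\tilde b)p+bq)-D_\ep w$ and we assume $\|D_\ep\|\leq1$.

For the high modes, set $\|q\|_\flat^2:=|q|^2/\tau$ if $\tau>0$, and
$\|q\|_\flat:=\|q\|$ if $\tau=0$. Then $\|q\|\leq\|q\|_\flat\leq C\|q\|$.
We claim that, for large $N$,
\begin{equation}\label{qeq}
 \ddt\|q\|_\flat^2+c\lambda\|q\|^2\leq\frac C\lambda\|\nabla p\|^2 .
\end{equation}
If $\tau>0$, we test the equation by $q$, and use \eqref{Dep} and
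$|a_\ep(p,q)|=|(D_\ep q,p)|\leq\|p\|\|q\|$. If $\tau=0$, we test by $-\Delta q$
and get $\ddt\|q\|^2+\lambda^2\|q\|^2\leq\|Q(bw)\|^2$. In this case $b$ is
bounded in $W^{1,\infty}(\Omega)$, so
$\|Q(bw)\|^2\leq C\lambda^{-1}\|\nabla p\|^2+C\|q\|^2$. This proves \eqref{qeq}.

Apply Lemma~\ref{l:key} with the upper sign and with $\kappa_1$ in place of
$\kappa$. Set $\varphi(t):=\int_0^t(k-\Lambda)\geq\kappa_1t$,
$Y:=e^\varphi p$, and
\[
 \mathcal C:=e^{2\varphi}\big(\langle Jp,p\rangle+\eta^{-2}\|q\|_\flat^2\big)\,.
\]
From \eqref{key}, \eqref{peq} and \eqref{qeq} we obtain
\[
 e^{-2\varphi}\mathcal C'\leq
 \Big(-c+C(\delta+\|D_\ep\|)^2+\frac{C}{\eta^2\lambda}\Big)\|\nabla p\|^2
 +\Big(C+\frac{C-c\lambda}{\eta^2}\Big)\|q\|^2 .
\]
The constants do not depend on $N$, $\delta$, $\eta$. Hence $\mathcal C'\leq0$
if $\delta$ is small, $N$ is large and $\ep$ is small. By \eqref{Dep} and
Lemma~\ref{l:ponce}, the bounds on regular solutions also give
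$\|q(0)\|\leq\eta$ for large $N$ and small $\ep$. Thus
$\mathcal C(t)\leq\mathcal C(0)\leq C$. Since $J\geq-1$, we obtain
\eqref{squeeze} with $C\eta$ in place of $\eta$, and $\eta$ is arbitrary.
\end{proof}

Let $\cB^\ep_t$ be the set of values at time $t$ of regular solutions.
These sets decrease with $t$.

\begin{lemma}\label{l:graph}
If \eqref{squeeze} holds, there is a $2\eta$-Lipschitz map $\Phi:H_N\to QH$
such that
\[
 \|Qx-\Phi(Px)\|\leq4\eta e^{-\kappa_1j}\qquad
 \forall\,x\in\cB_j^\ep\,,\quad j=0,1,2,\dots
\]
\end{lemma}
\begin{proof}
Put $d_j:=e^{-\kappa_1j}$ and fix $i\in\mathbb N$. For $j=i,i-1,\dots,0$, in
this order, select a maximal family of points of $\cB^\ep_j$ whose projections
under $P$ are at distance at least $d_j$ from each other and from those
selected before. If $j$ is the smaller of the levels of two selected points
$x,x'$, then both lie in $\cB^\ep_j$ and $\|P(x-x')\|\geq d_j$.
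By \eqref{squeeze}, $\|Q(x-x')\|\leq2\eta\|P(x-x')\|$.
Kirszbraun's theorem gives a $2\eta$-Lipschitz map $\Phi^i:H_N\to QH$ with
$\Phi^i(Px)=Qx$ at all selected points.

If $x\in\cB^\ep_j$ and $j\leq i$, maximality gives a selected
$x'\in\cB^\ep_j$ with $\|P(x-x')\|\leq d_j$. Hence
$\|Qx-\Phi^i(Px)\|\leq4\eta d_j$. The maps $\Phi^i$ are equi-Lipschitz and
locally bounded uniformly in $i$, so a subsequence converges pointwise in the weak topology of
$H$. Its limit is the required map.
\end{proof}

\subsection{Exponential tracking}
Given a $1$-Lipschitz map $\Phi:H_N\to QH$, set $U(p):=m+p+\Phi(p)$.
In view of \eqref{low}, we define the reduced vector field by
\begin{equation}\label{F}
 \cG F(p):=\Delta p-P\Psi'(U(p))+Pg-D_\ep U(p)\,.
\end{equation}
It is globally Lipschitz. We shall use the following estimate for
$H_N$-valued functions, which does not depend on $N$:
\begin{equation}\label{Hest}
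 \cG y'-\Delta y=h\quad\Longrightarrow\quad\ddt\|y\|^2\leq\tfrac12\|h\|^2 .
\end{equation}
Indeed, for each mode,
$(\tau+\lambda_j^{-1})y_jy_j'=h_jy_j-\lambda_jy_j^2\leq h_j^2/(4\lambda_j)$.

\begin{lemma}\label{l:shadow}
Given $\kappa,\ell>0$, there are $n\in\mathbb N$, $\kappa_1>\kappa$,
$\delta_1\in(0,1)$ and $C_1\geq1$ with the following property. Let $N\geq n$ and
$1\leq T\leq\infty$, and assume $\operatorname{Lip}\Phi\leq\delta_1$ and
$\|D_\ep\|\leq\delta_1$. Let $p$ solve $p'=F(p)+\cG^{-1}f_1$ on $[0,T)$, and
suppose that $U(p)$ is $(\ell,\delta_1)$-rectifiable there.
Let $z\in H_N$ and $f_2:[0,T)\to H_N$ satisfy
\[
 s:=\|z\|+\sup_{t<T}e^{\kappa_1t}\|f_2(t)-f_1(t)\|\leq\delta_1/C_1\,.
\]
Then there is a solution of $\hat p'=F(\hat p)+\cG^{-1}f_2$, depending
continuously on $f_2$, such that
\[
 \hat p(0)-p(0)-z\in H_n\,,\qquad
 \|\hat p(t)-p(t)\|\leq C_1se^{-\kappa t}\quad\text{on }[0,T)\,.
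\]
\end{lemma}
\begin{proof}
Let $\tilde u$ be the curve approximating $U(p)$, and let
$\tilde b:=\Psi''(\tilde u)$. Apply Lemma~\ref{l:key} with the lower sign and
$L=C\ell$. Set $\kappa_1:=k_*+1$ and $\varphi(t):=\int_0^t(k-\Lambda)$, so that
$\kappa t\leq\varphi(t)\leq(\kappa_1-1)t$.

{\sc Step 1}: the linear problem.
If $Z\in H_N$ is orthogonal to $H_n$, then \eqref{coerc} gives
$\langle A^{-1}Z,Z\rangle\leq2\|\cG Z\|_*^2\leq C\lambda_{n+1}^{-1}|Z|^2$.
We fix $n$ so large that $\langle JZ,Z\rangle\geq|Z|^2/(2k_*)$ for such $Z$.

Let now $Z$ be a smooth $H_N$-valued function with compact support in $[0,T)$
and $Z(0)\perp H_n$. Put $h_Z:=\cG(-Z'+(A-k)Z)$. Integrating \eqref{key}, we get
\[
 |Z(0)|^2+\int_0^T\|\nabla Z\|^2\leq C\int_0^T\|h_Z\|_*^2\,.
\]
For $h\in L^2(0,T;H_N)$, the functional
$h_Z\mapsto\int_0^T(h,Z)+\langle z,Z(0)\rangle$ is therefore well defined and
bounded. By the Riesz theorem it equals $\int_0^T(Y,h_Z)$ for some $Y$
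depending linearly on $(h,z)$, with
$\int\|\nabla Y\|^2\leq C(\|z\|^2+\int\|h\|_*^2)$. This identity means that
\begin{equation}\label{lin}
 Y'+(A-k)Y=\cG^{-1}h\,,\qquad Y(0)-z\in H_n\,.
\end{equation}
The equation gives $\ddt|Y|^2\geq-C\|\nabla Y\|^2-C\|h\|_*^2$. Integration over
subintervals of $(0,1)$ thus bounds $|Y(0)|$. The norms $|\cdot|$ and
$\|\cdot\|$ are equivalent on the fixed space $H_n$, so
\begin{equation}\label{linest}
 \|Y(0)\|^2+\int_0^T\|Y\|^2\leq C\Big(\|z\|^2+\int_0^T\|h\|_*^2\Big)\,.
\end{equation}

{\sc Step 2}: the nonlinear problem.
We look for $\hat p=p+y$. The equation for $y$ is
\begin{equation}\label{yeq}
 \cG y'-\Delta y+P(\tilde by)=R(t,y)+f_2-f_1\,,
\end{equation}
where
\[
 R(t,y):=P\big[\tilde by-\Psi'(U(p+y))+\Psi'(U(p))\big]
 -D_\ep\big[U(p+y)-U(p)\big]\,.
\]
Clearly $\|R(t,y)\|\leq C\|y\|$. For $\|y_1\|,\|y_2\|\leq\delta_1$, write
\[
 \Psi'(U(p+y_1))-\Psi'(U(p+y_2))=b\,\big(U(p+y_1)-U(p+y_2)\big)
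\]
by the mean value formula. Then $\|b\|_{L^\infty}\leq M$ and
$\|b-\tilde b\|\leq C\delta_1$, whence
$\|b-\tilde b\|_{L^3}\leq C\delta_1^{2/3}$. Using $V\subset L^6(\Omega)$ and the
assumptions on $\Phi$ and $D_\ep$, we get
\[
 \|R(t,y_1)-R(t,y_2)\|_*\leq C\delta_1^{2/3}\|y_1-y_2\|\,.
\]
We make this hold for all $y_1,y_2$ by composing $R(t,\cdot)$ with the
projection onto the ball of radius $\delta_1$.

With $Y=e^\varphi y$, equation \eqref{yeq} becomes the equation in \eqref{lin},
with $h=e^\varphi(R(t,e^{-\varphi}Y)+f_2-f_1)$. For small $\delta_1$,
\eqref{linest} and the contraction principle in $L^2(0,T;H)$ give a solution
with $\|Y(0)\|^2+\int\|Y\|^2\leq Cs^2$. By \eqref{Hest},
\[
 \ddt\|Y\|^2\leq C\|Y\|^2+Cs^2e^{-2t}\,.
\]
Hence $\sup\|Y\|\leq C_1s\leq\delta_1$, and the projection is inactive.
The same estimates for differences give the continuity in $f_2$.
\end{proof}

\subsection{Conclusion}\label{ss:concl}
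Given $\kappa$, take $\ell$ from (R), and $n,\kappa_1,\delta_1,C_1$ from
Lemma~\ref{l:shadow}. We choose, in this order, $\varrho>0$ small in terms of
these numbers and of $r_n$, then $\eta$ small in terms of $\varrho$, then
$N\geq n$ as in Lemma~\ref{l:squeeze}, and finally $\ep$ small. In particular,
we require that $\|D_\ep\|\leq\delta_1$ and that regular solutions be
$(\ell,\delta_1/2)$-rectifiable.

Let $\Phi$ be any map such that
\begin{equation}\label{Phi}
 \operatorname{Lip}\Phi\leq6\eta\,,\qquad
 \|Qx-\Phi(Px)\|\leq6\eta e^{-\kappa_1j}
 \quad\forall\,x\in\cB_j^\ep\,,\ j=0,1,\dots
\end{equation}
Lemma~\ref{l:graph} provides one. Define $F$ by \eqref{F}, and set
\[
 \cU:=\{p\in H_N:\ \|p-Pu(1)\|<\varrho\ \text{ for some solution }u\}\,.
\]
This set is open and bounded, and it contains $Pu(t)$ for every solution and
every $t\geq1$. By \eqref{low} and \eqref{Phi}, every regular solution satisfies
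\begin{equation}\label{resid}
 (Pu)'=F(Pu)+\cG^{-1}f_u\,,\qquad
 \|f_u(t)\|+\|u(t)-U(Pu(t))\|\leq C\eta e^{-\kappa_1t}\,,
\end{equation}
where $f_u:=-P[\Psi'(u)-\Psi'(U(Pu))]-D_\ep[u-U(Pu)]$.\\

{\sc Step 1}: property (i).
By Lemma~\ref{l:abs}, $u$ becomes regular after a time shift by $1$.
By \eqref{resid}, $U(Pu)$ is then $(\ell,\delta_1)$-rectifiable. Apply
Lemma~\ref{l:shadow} to $Pu$, with $T=\infty$, $f_1=f_u$, $f_2=0$ and $z=0$.
We obtain a solution $p$ of \eqref{ode} with
$\|p-Pu\|\leq C\eta e^{-\kappa t}$ and $C\eta<\varrho$.
Together with \eqref{resid}, this proves (i).\\

{\sc Step 2}: property (ii).
Let $p$ solve \eqref{ode} with $p(0)\in\cU$. Choose a value $x$ of a solution
at time $1$ such that $z:=Px-p(0)$ has $\|z\|<\varrho$. Let $\mathbb B$ be the
closed ball of radius $r_n$ in $H_n$. For $y\in\mathbb B$, the solution $u_y$
with datum $x+y$ is regular by Lemma~\ref{l:abs}. We claim that for each
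$T=0,1,2,\dots$ there is $y_T\in\mathbb B$ such that
\begin{equation}\label{ind}
 \|Pu_{y_T}(t)-p(t)\|\leq2C_1\varrho e^{-\kappa t}\qquad\text{on }[0,T]\,.
\end{equation}

For $T=0$ take $y_0=0$. Assume \eqref{ind}. By \eqref{Hest}, \eqref{resid} and
Gronwall's lemma on $[T,T+1]$, we have
$\|u_{y_T}-U(p)\|\leq C\varrho\leq\delta_1/2$ on $[0,T+1]$. Thus $U(p)$ is
$(\ell,\delta_1)$-rectifiable on $[0,T+1]$.

For each $y\in\mathbb B$, apply Lemma~\ref{l:shadow} to $p$ on this interval,
with $f_1=0$, $f_2=f_{u_y}$, and the above $z$. Here
$s\leq\varrho+C\eta\leq2\varrho$. Call the resulting function $\hat p_y$. Then
\[
 \hat p_y(0)-Px\in H_n\,,\qquad
 \|\hat p_y(0)-Px\|\leq(2C_1+1)\varrho\leq r_n\,.
\]
The map $y\mapsto u_y$ is continuous into $C([0,T+1];H)$ by \eqref{diff}, with
interpolation against the bound in $V$ if $\tau=0$. So
$y\mapsto\hat p_y(0)-Px$ is a continuous self-map of $\mathbb B$. By Brouwer's
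theorem it has a fixed point $y=y_{T+1}$. For this $y$, the functions
$\hat p_y$ and $Pu_y$ solve the same Lipschitz differential equation with the
same initial value, so they coincide. This proves \eqref{ind} for $T+1$.

If $y$ is a limit point of $(y_T)_T$, then $u_y$ satisfies \eqref{ind} on
$[0,\infty)$, and (ii) follows from \eqref{resid}.\\

{\sc Step 3}: property (iii).
All time shifts of an entire solution $u$ are regular. Applying \eqref{resid}
from initial times tending to $-\infty$, we get $u=U(Pu)$ and $f_u=0$.
So $Pu$ is an entire solution of \eqref{ode} in $\cU$.
Conversely, let $p$ be an entire solution of \eqref{ode} in $\cU$. Applying
Step~2 from initial times tending to $-\infty$, we see that $U(p)$ is a locally
uniform limit in $H$ of regular solutions. It has finite energy by lower
semicontinuity, and it is a solution by \eqref{diff}.

This proves (i)--(iii) under (R), with $N$ and $C$ independent of small $\ep$.
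In view of Lemma~\ref{l:length}, Theorem~\ref{th:loc} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:nloc}}\label{s:p2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\tau>0$, so $|\cdot|$ and $\|\cdot\|$ are equivalent.
We denote by $\mathcal S$ the finite set of local equilibria with mean $m$.

\subsection{Approximate length of nonlocal trajectories}
We prove (R).

{\sc Step 1}: an approximate gradient inequality.
Let $\ep_j\searrow0$. Let $v_j$ and $\dot v_j$ be the value and the velocity of
a regular solution with parameter $\ep_j$, at a time when \eqref{flow} and the
bound on the velocity hold. Then $B_{\ep_j}v_j$ is bounded in $H$.
By Lemma~\ref{l:ponce}, along a subsequence, $v_j\to v$ and
$B_{\ep_j}v_j\rightharpoonup\xi$ in $H$. By Lemma~\ref{l:cons},
$(\xi,e_i)=\lambda_i(v,e_i)$ for all $i$. Hence $v\in W$, $\xi=-\Delta v$, and
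$a_{\ep_j}(v_j,v_j)=(B_{\ep_j}v_j,v_j)\to\|\nabla v\|^2$. Therefore
\[
 v\in\mathcal K\,,\qquad\cE_{\ep_j}(v_j)\to\cE_0(v)\,,\qquad
 \|\mathcal M(v)\|\leq C\liminf_j|\dot v_j|\,.
\]
Arguing by contradiction, and using \eqref{LS}, we obtain two properties of
regular solutions, valid at almost every time.
\begin{itemize}
\item[(a)] There is $C$ such that, for every $\zeta>0$ and all $\ep$ small in
terms of $\zeta$,
\[
 \dist(\cE_\ep(u),\Sigma)\geq\zeta\quad\Longrightarrow\quad
 \dist(\cE_\ep(u),\Sigma)^{1-\theta}\leq C|\partial_tu|\,.
\]
\item[(b)] For every $\delta>0$ there is $\sigma>0$ such that $\ep\leq\sigma$
and $|\partial_tu|\leq\sigma$ imply $\dist_H(u,\mathcal S)\leq\delta/4$.
\end{itemize}

{\sc Step 2}: construction of $\tilde u$.
Let $\delta\in(0,1)$ be smaller than the distance between any two points of
$\mathcal S$. Take $\zeta$ small in terms of $\delta$ and $\Sigma$, and then $\ep$ small.
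Since the energy is monotone, the sets
\[
 T_e:=\{t\geq0:\ |\cE_\ep(u(t))-e|<\zeta\}\,,\qquad e\in\Sigma\,,
\]
are disjoint intervals. By (a) and \eqref{energy}, the length of $u$ outside
them is at most $C\int_{-C}^C\dist(e,\Sigma)^{\theta-1}\xd e$. This bound is
independent of $\zeta$ and $\delta$.

If $T_e$ has length at most $1$, we set $\tilde u=u$ on it. This contributes at
most $CK$ to the length. Otherwise, since
$\int_{T_e}|\partial_tu|^2\leq2\zeta$, every subinterval of $T_e$ of length $1$
contains a time with $|\partial_tu|\leq\sqrt{2\zeta}$. On such a subinterval
$u$ varies by at most $C\sqrt\zeta$. By (b),
$\dist_H(u,\mathcal S)\leq\delta/2$ throughout $T_e$. By continuity, $u$ stays
within $\delta/2$ of a single point of $\mathcal S$. On $T_e$ we then let
$\tilde u$ be the affine interpolation of the endpoint values of $u$, or the
constant left endpoint value if $T_e$ is unbounded.

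At all other times we set $\tilde u=u$. Then $\|u-\tilde u\|\leq\delta$. Each
interpolation contributes at most $\delta+\delta^2$ to
$\int(\|\tilde u'\|+\|\tilde u'\|^2)$, and
$\int_0^\infty\|\partial_tu\|^2\leq C$ by \eqref{energy}. As $\Sigma$ is finite,
(R) follows.

\subsection{Convergence of the reduced systems}
Choose the parameters as in Section~\ref{ss:concl}, with the same $\ell$ for
$\ep=0$ and $\ep>0$. Let $\Phi_0$ and $\widetilde\Phi_\ep$ be the maps given by
Lemma~\ref{l:graph}, and put $d_j:=e^{-\kappa_1j}$. It remains to modify
$\widetilde\Phi_\ep$ so that it converges to $\Phi_0$ and still satisfies
\eqref{Phi}.

Regular solutions are equi-Lipschitz in time with values in $H$. By
Lemma~\ref{l:ponce}, any sequence of them with $\ep\searrow0$ has a subsequence
converging locally uniformly in $H$. Passing to the limit in \eqref{flow},
tested by each $e_i$, shows that the limit is a regular local solution.
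This is the finite-time convergence of \cite{DST}. It follows that there are
integers $j_\ep\to\infty$ such that, for small $\ep$,
\[
 \dist_H(x,\cB^0_j)<\eta d_j\qquad
 \forall\,x\in\cB^\ep_j\,,\quad0\leq j\leq j_\ep\,.
\]
As we may assume $\eta\leq1/2$, this gives
\begin{equation}\label{close}
 \|Qx-\Phi_0(Px)\|\leq6\eta d_j\qquad
 \forall\,x\in\cB^\ep_j\,,\quad0\leq j\leq j_\ep\,.
\end{equation}
Let $\Pi_\ep$ be the projection onto the closed ball of radius
$10\eta d_{j_\ep}$ in $QH$, and define
\[
 \Phi_\ep:=\Phi_0+\Pi_\ep\circ(\widetilde\Phi_\ep-\Phi_0)\,.
\]
This map is $6\eta$-Lipschitz, and it converges uniformly to $\Phi_0$.

Let $x\in\cB^\ep_j$. If $j\leq j_\ep$, then $\Phi_\ep(Px)$ lies on the segment
joining $\Phi_0(Px)$ and $\widetilde\Phi_\ep(Px)$, and both endpoints are within
$6\eta d_j$ of $Qx$. If $j>j_\ep$, then $x\in\cB^\ep_{j_\ep}$, so \eqref{close}
and Lemma~\ref{l:graph} give
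$\|\widetilde\Phi_\ep(Px)-\Phi_0(Px)\|\leq10\eta d_{j_\ep}$. Hence
$\Phi_\ep(Px)=\widetilde\Phi_\ep(Px)$. In both cases \eqref{Phi} holds.

By Section~\ref{ss:concl}, properties (i)--(iii) hold for $\Phi_\ep$ and for the
field $F_\ep$ defined by \eqref{F}, with $N$ and $C$ independent of $\ep$.
Finally, \eqref{F} and \eqref{Dep} show that the $F_\ep$ are equi-Lipschitz and
converge to $F_0$ locally uniformly. Theorem~\ref{th:nloc} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AH} H.~Abels and C.~Hurm.
Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its
operator. \emph{J. Differential Equations}, 402:593--624, 2024.

\bibitem{AW} H.~Abels and M.~Wilke.
Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic
free energy. \emph{Nonlinear Anal.}, 67:3176--3193, 2007.

\bibitem{AN} S.~Agmon and L.~Nirenberg.
Lower bounds and uniqueness theorems for solutions of differential equations in
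a Hilbert space. \emph{Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{BF} B.~Balzarotti and A.~Fanizza.
Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal
Neumann boundary conditions. arXiv:2612.16381, 2026.

\bibitem{Bre} H.~Brezis.
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
espaces de Hilbert}. North-Holland, 1973.

\bibitem{CH} J.~W. Cahn and J.~E. Hilliard.
Free energy of a nonuniform system. I. Interfacial free energy.
\emph{J. Chem. Phys.}, 28:258--267, 1958.

\bibitem{Chill} R.~Chill.
On the \L ojasiewicz-Simon gradient inequality.
\emph{J. Funct. Anal.}, 201:572--601, 2003.

\bibitem{DST} E.~Davoli, L.~Scarpa, and L.~Trussardi.
Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary
conditions and viscosity terms.
\emph{Arch. Ration. Mech. Anal.}, 239:117--149, 2021.

\bibitem{DST2} E.~Davoli, L.~Scarpa, and L.~Trussardi.
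Local asymptotics for nonlocal convective Cahn-Hilliard equations with
$W^{1,1}$ kernel and singular potential.
\emph{J. Differential Equations}, 289:35--58, 2021.

\bibitem{EFNT} A.~Eden, C.~Foias, B.~Nicolaenko, and R.~Temam.
\emph{Exponential Attractors for Dissipative Evolution Equations}.
Masson and Wiley, 1994.

\bibitem{EKZ} A.~Eden, V.~Kalantarov, and S.~Zelik.
Counterexamples to regularity of Ma\~n\'e projections in the theory of
attractors. \emph{Russian Math. Surveys}, 68:199--226, 2013.

\bibitem{FO} C.~Foias and E.~Olson.
Finite fractal dimension and H\"older-Lipschitz parametrization.
\emph{Indiana Univ. Math. J.}, 45:603--616, 1996.

\bibitem{FST} C.~Foias, G.~R. Sell, and R.~Temam.
Inertial manifolds for nonlinear evolutionary equations.
\emph{J. Differential Equations}, 73:309--353, 1988.

\bibitem{GG} C.~G. Gal and M.~Grasselli.
Longtime behavior of nonlocal Cahn-Hilliard equations.
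\emph{Discrete Contin. Dyn. Syst.}, 34:145--179, 2014.

\bibitem{GL} G.~Giacomin and J.~L. Lebowitz.
Phase segregation dynamics in particle systems with long range interactions.
I. Macroscopic limits. \emph{J. Stat. Phys.}, 87:37--61, 1997.

\bibitem{KT} H.~Koch and D.~Tataru.
Carleman estimates and unique continuation for second-order elliptic equations
with nonsmooth coefficients. \emph{Comm. Pure Appl. Math.}, 54:339--360, 2001.

\bibitem{KZ} A.~Kostianko and S.~Zelik.
Inertial manifolds for the 3D Cahn-Hilliard equations with periodic boundary
conditions. \emph{Commun. Pure Appl. Anal.}, 14:2069--2094, 2015.

\bibitem{MS} J.~Mallet-Paret and G.~R. Sell.
Inertial manifolds for reaction diffusion equations in higher space dimensions.
\emph{J. Amer. Math. Soc.}, 1:805--866, 1988.

\bibitem{MZ} A.~Miranville and S.~Zelik.
Robust exponential attractors for Cahn-Hilliard type equations with singular
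potentials. \emph{Math. Methods Appl. Sci.}, 27:545--582, 2004.

\bibitem{NST} B.~Nicolaenko, B.~Scheurer, and R.~Temam.
Some global dynamical properties of a class of pattern formation equations.
\emph{Comm. Partial Differential Equations}, 14:245--297, 1989.

\bibitem{Pon1} A.~C. Ponce.
An estimate in the spirit of Poincar\'e's inequality.
\emph{J. Eur. Math. Soc.}, 6:1--15, 2004.

\bibitem{Pon2} A.~C. Ponce.
A new approach to Sobolev spaces and connections to $\Gamma$-convergence.
\emph{Calc. Var. Partial Differential Equations}, 19:229--255, 2004.

\bibitem{Rom} A.~V. Romanov.
Finite-dimensional limiting dynamics for dissipative parabolic equations.
\emph{Sb. Math.}, 191:415--429, 2000.

\bibitem{RH} P.~Rybka and K.-H. Hoffmann.
Convergence of solutions to Cahn-Hilliard equation.
\emph{Comm. Partial Differential Equations}, 24:1055--1077, 1999.

\bibitem{Sim} L.~Simon.
Asymptotics for a class of non-linear evolution equations, with applications to
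geometric problems. \emph{Ann. of Math.}, 118:525--571, 1983.

\bibitem{Sma} S.~Smale.
An infinite dimensional version of Sard's theorem.
\emph{Amer. J. Math.}, 87:861--866, 1965.

\bibitem{Zel} S.~Zelik.
Inertial manifolds and finite-dimensional reduction for dissipative PDEs.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 144:1245--1327, 2014.

\end{thebibliography}
\end{document}
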